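# Sparse halves in triangle-free graphs from maximum cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős conjectured that every triangle-free graph on $n$ vertices has $\lfloor n/2\rfloor$ vertices spanning at most $0.02n^2$ edges. Razborov proved the bound $\frac{27}{1024}n^2\approx0.02637n^2$. We improve it to $0.0246n^2$. The proof converts a maximum cut, however unbalanced, into a sparse half, and then applies the max-cut theorem of Balogh, Clemen and Lidický. The same argument shows that Erdős's max-cut conjecture implies the bound $0.0237n^2<n^2/42$.

## 1. Introduction

Let $G$ be a graph on $n$ vertices. For $f:V(G)\to[0,1]$ put
$$e(f)=\frac1{n^2}\sum_{uv\in E(G)}f(u)f(v),$$
and write $e(S)=e(1_S)$ for a vertex set $S$. Following [8], call $f$ a *half* if $\sum_v f(v)=n/2$. Define
$$\beta(G)=\min_{f\text{ a half}}e(f),\qquad D(G)=\min_{V(G)=X\sqcup Y}\bigl(e(X)+e(Y)\bigr).$$
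The function $e$ is concave in each direction $1_u-1_v$, so some optimal half has at most one fractional value. Hence $G$ has $\lfloor n/2\rfloor$ vertices spanning at most $\beta(G)n^2$ edges.

Erdős conjectured that every triangle-free graph satisfies $\beta(G)\le1/50$ (the sparse half conjecture) and $D(G)\le1/25$ (the max-cut conjecture).

**Previous results.** For the sparse half problem, Erdős, Faudree, Rousseau and Schelp [3] obtained the constant $1/30$. Krivelevich [6] improved it to $1/36$, and Razborov [8] to $27/1024$. The last is still quoted as the best general bound in November and December 2026 [9, 10]. I also recall an informal announcement of a computer-assisted refinement to $0.0262$, for which I have no citable source.

The conjecture is known in special cases. These include edge density at least $2/5-\gamma$ for a small constant $\gamma>0$ [5, 7], independence number at least $2n/5$ [8], and minimum degree above $n/3$ [10].

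For the max-cut problem, the following was proved using flag algebra computations.

**Theorem A** (Balogh, Clemen and Lidický [1, Theorem 2]). *Let $G$ be a triangle-free graph on $n$ vertices, with $n$ sufficiently large. Then $D(G)\le 1/23.5=2/47$. If $|E(G)|\ge0.3197\binom n2$ or $|E(G)|\le0.2486\binom n2$, then $D(G)\le1/25$.*

A balanced blow-up does not change $D$, because the cost of a cut is multilinear in the proportions in which the blown-up classes are split. So $D(G)\le2/47$ for every triangle-free $G$. Likewise, $D(G)\le1/25$ whenever the density $\rho(G)=2|E(G)|/n^2$ lies outside $[0.2486,0.3197]$.

**New results.**

**Theorem 1.** *Every triangle-free graph satisfies $\beta(G)<0.0246$.*

This follows from Theorem A and part (a) of the next theorem, whose proof is self-contained and needs no computer.

**Theorem 2.** *Let $G$ be triangle-free.*

*(a) If $D(G)\le2/47$, then $\beta(G)<0.0246$.*

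*(b) If $D(G)\le0.0401$, then $\beta(G)<0.0237$.*

By (b), the bound $0.0237$ holds whenever $\rho(G)\notin[0.2486,0.3197]$, and the max-cut conjecture implies it for all triangle-free graphs. A recent preprint of Ferudun [4, Theorem 3.2] gives a computer certificate for $D(G)\le0.040025$ in the remaining density range. Granting that result, $\beta(G)<0.0237$ for every triangle-free graph. I have not checked that certificate, and Theorems 1 and 2 do not use it. The sparse half conjecture itself remains open.

**Method.** Krivelevich [6] observed that, for regular graphs, the sparse half conjecture implies the max-cut conjecture. We go in the opposite direction, without assuming regularity.

Let $(X,Y)$ be a maximum cut, with $X$ the larger side. Section 3 obtains halves by shrinking $X$ or enlarging $Y$, which already gives $\beta(G)<0.0251$. If these halves are all dense, then the neighbourhood of a typical $w\in Y$ meets almost every edge inside $X$. Section 4 exploits this through the sets $(N(u)\cap Y)\cup(X\setminus N(w))$, where $uw$ is an edge of the cut.

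## 2. Preliminaries

Give each vertex mass $1/n$. From now on $|S|$ denotes the *mass* of a set $S$, and $\int_S f=\frac1n\sum_{v\in S}f(v)$. For disjoint $S,T$, let $e(S,T)$ be the number of edges between them divided by $n^2$. Write $t_+=\max(t,0)$.

In Sections 2–4, $G$ is triangle-free, $D=D(G)$, and $\beta$ is a number with
$$0.02\le\beta\le0.026,\qquad \beta\le\beta(G),\qquad D<2\beta .$$
Thus every half $f$ has $e(f)\ge\beta$. Put $\mu=4\beta$.

**Lemma 3.** *If $|S|\ge1/2$, then $e(S)\ge4\beta|S|^2$. In particular, every independent set has mass less than $1/2$. Moreover, if $|S|=1/2+t$, with $t$ of either sign, then*
$$e(S)\ge\beta+\min\{\mu t,\ t/4\}.$$

*Proof.* For $t\ge0$, the half $1_S/(2|S|)$ gives $e(S)\ge\beta(1+2t)^2\ge\beta+\mu t$.

Let $t=-r<0$. As in [8], consider the vertices outside $S$ that are adjacent to more than half of $S$. Any two have a common neighbour, so they form an independent set. The set $L$ of the other vertices outside $S$ therefore has mass greater than $r$. Mantel's theorem gives $e(L)\le|L|^2/4$, so the half $1_S+(r/|L|)1_L$ yields
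$$\beta\le e(S)+\frac r2\Bigl(\frac12-r\Bigr)+\frac{r^2}4\le e(S)+\frac r4.\qquad\square$$

## 3. Halves close to a maximum cut

Fix a partition $(X,Y)$ attaining $D$, and write
$$x=|X|=\tfrac12+s,\qquad y=|Y|=\tfrac12-s,\qquad a=e(X),\qquad b=e(Y),$$
where $s\ge0$. Since $a+b<2\beta$, we have $s>0$. By Lemma 3, $4\beta x^2\le a<2\beta$. Hence $b<\beta<a$, $s<0.21$ and $y>0.29$. Also, since $x=y+2s$,
$$2a\ge8\beta x^2\ge x^2/8\ge sy. \tag{1}$$

Define the positive numbers
$$d_0=\frac{a-\beta}s,\qquad c_0=\frac{\beta-b}s,\qquad \ell=\frac\beta{d_0},$$
and define $\varepsilon$ by $c_0=(1-\varepsilon)y/2$. Then
$$a=\beta+sd_0=d_0(\ell+s),\qquad D=2\beta+s(d_0-c_0). \tag{2}$$

For $u\in X$ let
$$R_u=N(u)\cap X,\quad Q_u=N(u)\cap Y,\quad d(u)=|R_u|,\quad c(u)=|Q_u|.$$
The cut is maximum, so $d(u)\le c(u)$. Put $\omega(u)=d(u)/c(u)\in[0,1]$, with $\omega(u)=0$ if $c(u)=0$.

For $w\in Y$, the set $P_w=N(w)\cap X$ is independent. Define $M_w$, $W_w$ and $\eta_w$ by
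$$M_w=\int_{P_w}\omega,\qquad W_w=\int_{P_w}d=\int_{P_w}\omega c=a(1-\eta_w).$$
Then $e(X\setminus P_w)=a\eta_w$ and $0\le\eta_w\le1$. Double counting gives
$$\int_YM_w\,dw=\int_X\omega c=2a. \tag{3}$$
We omit the subscript $w$ when $w$ is fixed.

**Lemma 4.** *For every $w\in Y$:*

1. *$|P|\le\frac12-\ell(1+\eta)$.*
2. *If $T:P\to[0,1]$ has $\int_P T=s$, then $\int_P Td\le sd_0$ and $\int_P Tc\ge sc_0$.*
3. *If $M\ge s$, then $c_0M\le W\le d_0|P|$.*

*Proof.* 1. Since $|P|<1/2$, the number $t=s/(x-|P|)$ lies in $(0,1)$. The half $1_P+(1-t)1_{X\setminus P}$ gives $\beta\le a(1-t)(1-t\eta)$. Hence $a(1-t)\ge\beta(1+t\eta)$, which is equivalent to $(a-\beta)(1-t)\ge\beta t(1+\eta)$. Therefore
$$\tfrac12-|P|=s(1-t)/t\ge\ell(1+\eta).$$

2. Both $1_X-T$ and $1_Y+T$ are halves. As $P$ is independent, $e(1_X-T)=a-\int_P Td$ and $e(1_Y+T)=b+\int_P Tc$. Both are at least $\beta$.

3. We have $|P|\ge M\ge s$. Apply part 2 to $T=s\omega/M$ and to $T=s/|P|$. $\square$

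**Proposition 5.** *We have $\varepsilon\ge0$, $\ 2\ell\le y+s\varepsilon$, and*
$$D\ \ge\ \frac\beta y-\frac{sy}2+s\varepsilon\Bigl(\frac y2-\frac{2\beta s}{y^2}\Bigr)\ \ge\ \frac\beta y-\frac{sy}2. \tag{4}$$

*Proof.* By (3) and (1), some $w$ has $M\ge2a/y\ge s$. For this $w$, Lemma 4(3) gives
$$a(1-\eta)\ge 2ac_0/y=a(1-\varepsilon),$$
so $0\le\eta\le\varepsilon$. Parts 3 and 1 of Lemma 4, together with (2), also give
$$(\ell+s)(1-\eta)\le|P|\le\tfrac12-\ell(1+\eta).$$
Thus $2\ell\le y+s\eta\le y+s\varepsilon$. It follows that
$$d_0\ge\frac{2\beta}{y+s\varepsilon}\ge\frac{2\beta}y-\frac{2\beta s\varepsilon}{y^2}.$$
Substituting this in (2), and using $2\beta+2\beta s/y=\beta/y$, gives the first inequality in (4). The second holds because $y^3>0.024>4\beta s$. $\square$

Using $1/y\ge5-\frac{25}4y$ and minimising a quadratic in $y$, we get
$$\frac\beta y-\frac{sy}2\ge5\beta-\frac12\Bigl(\frac{25\beta+1}4\Bigr)^2. \tag{5}$$
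For $\beta=0.0251$ the right side exceeds $0.0427>2/47$. So Theorem A and Proposition 5 already show that $\beta(G)<0.0251$ for every triangle-free graph.

## 4. Halves across the cut

For $w\in Y$ define
$$\Phi_w=\int_{P_w}\omega(u)\,e(Q_u,X\setminus P_w)\,du .$$
We bound $\Phi_w$ from above on average, and from below for each $w$. For $0\le W\le a$ let
$$H(W)=\frac{xW}4-\frac{\mu W^2}{2a-W}+\frac{\mu^2x}4 .$$

**Lemma 6.** $\displaystyle\int_Y\Phi_w\,dw\le\int_YH(W_w)\,dw$.

*Proof.* Let $X^+=\{u\in X:d(u)>0\}$. For $u\in X^+$ and $z\in X$ put $k(u,z)=|Q_u\cap Q_z|/c(u)$. Then
$$\int_{Q_u}e(Q_u,X\setminus P_w)\,dw=\int_X|Q_u\cap Q_z|\,|Q_u\setminus Q_z|\,dz=c(u)^2\int_Xk(1-k)\,dz .$$
Since $\int_Xdc=\int_YW_w\,dw$, this gives
$$\int_Y\Phi_w\,dw=\frac x4\int_YW_w\,dw-\Gamma, \tag{6}$$
where
$$\Gamma=\int_{X^+}d(u)c(u)\int_X\bigl(k(u,z)-\tfrac12\bigr)^2dz\,du.$$

As in [2, 6], we use that adjacent vertices have disjoint neighbourhoods. Write the factor $d(u)$ as an integral over $v\in R_u$. For each such $v$, the sets $R_u$ and $R_v$ are disjoint, and $k(u,\cdot)$ vanishes on $R_u$. Keeping only $z\in R_u\cup R_v$, we obtain $\Gamma\ge\Gamma_1+\Gamma_2$, where
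$$\Gamma_1=\frac14\int_Xd^2c,\qquad \Gamma_2=\int_{X^+}\int_{R_v}\int_{R_v}c(u)\bigl(k(u,z)-\tfrac12\bigr)^2dz\,du\,dv .$$
From $d^2\ge2\mu d-\mu^2$ we get
$$\Gamma_1\ge\frac\mu2\int_Xdc-\frac{\mu^2}4\int_Xc .$$
In $\Gamma_2$ we use
$$\bigl(k-\tfrac12\bigr)^2\ge\frac\mu{d(v)}\bigl(k-\tfrac12\bigr)-\frac{\mu^2}{4d(v)^2},$$
together with $c(u)\le y-c(v)$ for $u\in R_v$. This gives
$$\Gamma_2\ge\mu\int_Y\int_{X^+}\frac{|R_v\cap P_w|^2}{d(v)}\,dv\,dw-\frac\mu2\int_Xdc-\frac{\mu^2}4\int_X(y-c).$$

For fixed $w$, the function $v\mapsto|R_v\cap P_w|$ vanishes on $P_w$ and has integral $W_w$. Also $\int_{X\setminus P_w}d=2a-W_w$. By the Cauchy–Schwarz inequality, the inner integral above is at least $W_w^2/(2a-W_w)$. Hence
$$\Gamma\ge\mu\int_Y\frac{W_w^2}{2a-W_w}\,dw-\frac{\mu^2xy}4 ,$$
and (6) finishes the proof. $\square$

Now fix $w\in Y$, and put
$$q=y-\ell(1+\eta),\qquad \psi(t)=\beta-a\eta+\min\{\mu(t-q),\ (t-q)/4\}.$$

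**Lemma 7.** *If $M>s$, there is $\tau\in[0,1]$ such that*
$$M=(1-\tau)\frac W{c_0}+\tau s,\qquad \Phi\ge(1-\tau)\frac W{c_0}\psi(c_0)+\tau\bigl(\mu W+s\psi(0)\bigr).$$

*Proof.* For $u\in P$, the set $Q_u\cup(X\setminus P)$ has mass at least $\frac12+c(u)-q$, by Lemma 4(1). Since $Q_u$ is independent and $e(X\setminus P)=a\eta$, Lemma 3 gives $e(Q_u,X\setminus P)\ge\psi(c(u))$. Thus
$$\Phi\ge\int_P\omega\,\psi(c).$$

By Lemma 4(3), $s<M\le W/c_0$. So the required equation for $M$ defines $\tau\in[0,1]$, with
$$1-\tau=\frac{c_0(M-s)}{W-c_0s}.$$
Choose $0\le T\le\omega$ on $P$ with $\int_P T=s$, filling the vertices in increasing order of $c$. There is then a threshold $\lambda$ such that $T=\omega$ where $c<\lambda$, and $T=0$ where $c>\lambda$. By Lemma 4(2),
$$\int_P\omega(\lambda-c)_+=\int_PT(\lambda-c)\le s(\lambda-c_0).$$
In particular, $\lambda\ge c_0$ and $M\lambda-W\le s(\lambda-c_0)$. The latter inequality says that $1-\tau\le c_0/\lambda$. Consequently
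$$\int_P\omega\Bigl(1-\frac c{c_0}\Bigr)_+\le\int_P\omega\Bigl(1-\frac c\lambda\Bigr)_+\le s\Bigl(1-\frac{c_0}\lambda\Bigr)\le s\tau .$$

The function $\chi(t)=\psi(t)-\mu t$ is concave and nondecreasing. So for $t\ge0$,
$$\chi(t)\ge\chi(c_0)-\bigl(\chi(c_0)-\chi(0)\bigr)(1-t/c_0)_+ .$$
Putting $t=c(u)$ and integrating against $\omega$ gives
$$\Phi\ge\mu W+(M-s\tau)\chi(c_0)+s\tau\chi(0).$$
Since $M-s\tau=(1-\tau)W/c_0$, this is the stated bound. $\square$

## 5. Proof of Theorem 2

Let $(\beta,D_0)$ be $(0.0246,\,2/47)$ in case (a) and $(0.0237,\,0.0401)$ in case (b). Suppose that $D\le D_0$ and $\beta(G)\ge\beta$. Then Sections 2–4 apply.

We will show that every $w\in Y$ satisfies
$$\Phi_w>H(W_w)+\frac{yM_w}6-\frac a3. \tag{7}$$
By (3), the integral of $yM_w/6-a/3$ over $Y$ is zero. So (7) contradicts Lemma 6.

It suffices to prove the following three inequalities for all $\eta\in[0,1]$, with $W=a(1-\eta)$:
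$$0>H(W)+\frac{ys}6-\frac a3, \tag{I}$$
$$\mu W+s\psi(0)>H(W)+\frac{ys}6-\frac a3, \tag{II}$$
$$\frac W{c_0}\psi(c_0)>H(W)+\frac{yW}{6c_0}-\frac a3. \tag{III}$$
Indeed, if $M\le s$, then (7) follows from (I) and $\Phi\ge0$. If $M>s$, it follows from (II), (III) and Lemma 7.

### 5.1. Ranges of the parameters

In both cases $0.0948\le\mu\le0.0984$ and $a\le D<0.0426$. Put $\Delta=2\beta-D_0$. Then $\Delta>0.00664$ in case (a), and $\Delta=0.0073$ in case (b).

The function $\beta/y-sy/2$ is convex in $s$. In both cases it is below $D_0$ at $s=0.1$, and above $D_0$ at $s=0.06$ and $s=0.14$. By (4),
$$0.06<s<0.14 .$$

The right side of (5) exceeds $D_0-0.0011$, and $y/2-2\beta s/y^2>0.12$. So (4) gives $s\varepsilon<0.01$, and
$$d_0\ge\frac{2\beta}{y+s\varepsilon}\ge\frac{0.0474}{0.51-s}\ge0.087+0.28s. \tag{8}$$
By (2) and the AM–GM inequality,
$$c_0\ge d_0+\Delta/s\ge0.087+2\sqrt{0.28\Delta}>0.172. \tag{9}$$
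Since $c_0\le y/2$, we also have
$$d_0\le\frac14-\frac s2-\frac\Delta s\le\frac14-\sqrt{2\Delta}.$$
This is below $0.135$ in case (a) and below $0.130$ in case (b). In both cases, therefore,
$$\ell>0.18>4a. \tag{10}$$

Finally, put
$$\xi=\frac y2-c_0=\frac{\varepsilon y}2,\qquad h=y-\ell-c_0 .$$
Proposition 5 gives
$$h\ge\xi(1-s/y)\ge0.6\,\xi\ge0. \tag{11}$$

### 5.2. Proof of (I) and (II)

For every real $t$ we have $W^2/(2a-W)\ge2tW-t^2(2a-W)$. Since $x<0.64$,
$$H(W)\le\bigl(0.16-\mu(2t+t^2)\bigr)W+2t^2\mu a+0.00155. \tag{12}$$

Taking $t=0.64$ gives $H(W)\le a/12+0.00155$. By (8), $a\ge0.0237+0.087s+0.28s^2$. Hence
$$\frac a3-\frac{ys}6-H(W)\ge0.0043-0.062s+0.23s^2>0,$$
because the quadratic has negative discriminant. This proves (I).

Taking $t=0.3$ in (12) gives $H(W)-\mu W\le0.018a+0.00155$. We also have
$$\psi(0)\ge\beta-\frac{y-\ell}4 .$$
For $q\ge0$ this follows from $a\le\ell/4$. For $q<0$ it follows from $\psi(0)\ge\beta-a$ and $y-\ell\ge c_0>4a$.

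So the left side of (II) minus its right side is at least
$$0.315\beta-0.00155+s\Bigl(0.315d_0+\frac\ell4+\beta-\frac{5y}{12}\Bigr).$$
As $d_0\ell=\beta$, we have $0.315d_0+\ell/4\ge\sqrt{0.315\beta}>0.0864$. The expression is therefore at least
$$0.0059-0.0983s+0.416s^2.$$
This quadratic also has negative discriminant, so it is positive. This proves (II).

### 5.3. Proof of (III)

We have
$$\psi(c_0)=\min_{\theta\in\{\mu,\,1/4\}}\bigl(\beta-\theta h-\eta(a-\theta\ell)\bigr).$$
Since $(1-\eta)^2/(1+\eta)\ge1-3\eta+2\eta^2$ on $[0,1]$, we also have
$$\frac{H(W)}a\le\frac{H(a)}a+\eta\Bigl(3\mu-\frac x4\Bigr)-2\mu\eta^2 .$$
Multiply (III) by $c_0/a$, and discard the nonnegative term $\eta\theta h$ from its left side. It then suffices to show that $A_\theta+\eta B_\theta>0$ for both values of $\theta$, where
$$A_\theta=\beta-\theta h-\frac\xi3-\frac{c_0H(a)}a,$$
$$B_\theta=\frac y6-\beta-c_0\Bigl(3\mu-\frac x4\Bigr)-(1-\eta)(a-\theta\ell)+2\mu c_0\eta .$$

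**The terms $B_\theta$.** Since $c_0\le y/2$ and $3\mu>x/4$,
$$\frac y6-\beta-c_0\Bigl(3\mu-\frac x4\Bigr)\ge y\Bigl(\frac16-\frac{3\mu}2\Bigr)+\frac{xy}8-\beta\ge0.36\cdot0.019+0.0288-0.0246>0.011 .$$
By (10), $B_{1/4}>0$. Further, $a-\mu\ell<0.0256$ and $2\mu c_0>0.0326$, so
$$\eta B_\mu\ge-0.015\eta+0.058\eta^2>-0.001 .$$
It remains to prove that $A_{1/4}>0$ and $A_\mu>0.001$.

**A bound for $A_\theta$.** Put $\gamma=\frac14-\mu\ge0.1516$. By (2) and Proposition 5,
$$\frac{\beta x}a=\frac{x\ell}{\ell+s}\le\frac{x(y+s\varepsilon)}{x+s\varepsilon}\le y+\frac{2s^2\varepsilon}x .$$
Hence
$$\frac{H(a)}a=\frac x4-\mu+\mu\frac{\beta x}a\le\gamma x+\frac{2\mu s^2\varepsilon}x .$$
Using $c_0=y/2-\xi$ and $c_0\varepsilon\le\xi$, we get
$$\frac{c_0H(a)}a\le\frac{\gamma xy}2-\xi\Bigl(\gamma x-\frac{2\mu s^2}x\Bigr)\le\frac{\gamma xy}2-\frac\xi{12}.$$
The last step holds because the bracket is at least $0.0758+0.1516s-0.36s^2$, which is at least $0.0836$ on $[0.06,0.14]$. Since $xy=\frac14-s^2$, we conclude that
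$$A_\theta\ge\frac{3\beta}2-\frac1{32}+0.075s^2-\theta h-\frac\xi4. \tag{13}$$

**The case $\theta=1/4$.** We have $h+\xi=\frac32y-\ell-2c_0$ and $c_0\ge d_0+\Delta/s$. Also $0.075s^2\ge0.0135s-0.00061$. Thus (13) and the AM–GM inequality give
$$\begin{aligned}
A_{1/4}&\ge\frac{3\beta}2-0.21936+\Bigl(\frac\ell4+\frac{d_0}2\Bigr)+\Bigl(0.3885s+\frac\Delta{2s}\Bigr)\\
&\ge\frac{3\beta}2-0.21936+\sqrt{\beta/2}+\sqrt{0.777\Delta}.
\end{aligned}$$
In case (a), this is at least $0.0369-0.21936+0.1109+0.0718>0$.

In case (b), it is at least $0.03555-0.21936+0.1088+0.0753>0$.

**The case $\theta=\mu$.** If $h\ge0.0066$, then $A_\mu=A_{1/4}+\gamma h>0.001$. If $h<0.0066$, then $\xi<0.011$ by (11), and (13) gives
$$A_\mu\ge0.0043+0.00027-0.00065-0.00275>0.001 .$$

This proves (III), and hence (7). Theorem 2 follows, and with it Theorem 1. $\blacksquare$
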